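\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[title]{appendix}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Minimax rates and the exact threshold for asymptotic equivalence in microstructure noise models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study estimation of the instantaneous volatility $\sigma^2$ from $n$ noisy observations of the process $\int_0^t(t-s)^q\sigma(s)dW_s$. For every $q>-1/2$ and every H\"older index $\alpha>0$ the minimax rate is shown to be $n^{-\alpha/[(2q+2)(2\alpha+1)]}$, as conjectured for $q\geq0$ by Munk and Schmidt-Hieber. For all $q\geq 0$ we prove that the experiment is asymptotically equivalent to an explicit white noise model if and only if $\alpha>1/2$. Already for $q=0$ this solves an open problem of Rei\ss. For noisy observations of $\sigma(t)W_t$ we determine the minimax rate for all $\alpha>1/2$ and find an elbow at $\alpha=(1+\sqrt{17})/8$.
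\end{abstract}

\section{Introduction and Discussion}

Let $W$ be a standard Brownian motion and let $\epsilon_{1,n},\ldots,\epsilon_{n,n}$ be independent standard normal variables, independent of $W$. For $q>-1/2$ suppose that we observe
\begin{equation}
Y_{i,n}=\int_0^{i/n}\Big(\frac in-s\Big)^q\sigma(s)\,dW_s+\tau\epsilon_{i,n},\quad i=1,\ldots,n.
\label{eq.mod1}
\end{equation}
The noise level $\tau>0$ is known, and the aim is to recover the deterministic function $\sigma^2$. The choice $q=0$ gives the basic model for high-frequency prices under microstructure noise, and for $q=1$ the price is integrated once. We also consider
\begin{equation}
\tilde Y_{i,n}=\sigma\Big(\frac in\Big)W_{i/n}+\tau\epsilon_{i,n},\quad i=1,\ldots,n.
\label{eq.mod2}
\end{equation}

Munk and Schmidt-Hieber \cite{msh} derived lower bounds in $L_2$ over H\"older balls of index $\alpha$. They obtained $n^{-\alpha/(4\alpha+2)}$ for model (\ref{eq.mod1}) with $q=0$, $\alpha>1/2$ and for model (\ref{eq.mod2}) with $\alpha\geq1$, and $n^{-\alpha/(8\alpha+4)}$ for $q=1$, $\alpha>1/2$. They conjectured that the optimal rate is
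\begin{equation}
n^{-\alpha/[(2q+2)(2\alpha+1)]}
\label{eq.rate}
\end{equation}
for all $q\geq0$. Upper bounds over Sobolev ellipsoids are given in \cite{msh2}, for $q=0$, $\alpha>3/4$ and for model (\ref{eq.mod2}), $\alpha>3/2$. For $q=0$, Hoffmann et {\it al.} \cite{hms} reach the rate adaptively up to logarithmic factors. Spectral estimators for Gaussian Volterra processes are studied in \cite{thesis}. For constant $\sigma$, optimal rates and Fisher information are known for Brownian and fractional Brownian signals (Gloter and Jacod \cite{gj}, Gloter and Hoffmann \cite{gh}, Sabel and Schmidt-Hieber \cite{ssh}).

The strongest result for $q=0$ is due to Rei\ss\ \cite{rei}. He showed that (\ref{eq.mod1}) is asymptotically equivalent, in the sense of Le Cam, to observing $\sqrt{2\sigma}$ in white noise of level $\tau^{1/2}n^{-1/4}$ if $\alpha>(1+\sqrt5)/4\approx0.81$, and that this fails if $\alpha<1/3$. He posed the range in between as an open problem. Equivalence results for other Gaussian covariance models can be found in Golubev et {\it al.} \cite{gnz} and Butucea et {\it al.} \cite{bmr}.

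We prove three theorems. Theorem \ref{thm.rate} establishes the rate (\ref{eq.rate}), with upper and lower bounds, for all $q>-1/2$ and $\alpha>0$. Theorem \ref{thm.equiv} states that for every $q\geq0$ model (\ref{eq.mod1}) is asymptotically equivalent to
\begin{equation}
dZ_t=\Big(\frac{4q+2}{\sin(\pi/(2q+2))}\Big)^{1/2}\sigma(t)^{1/(2q+2)}\,dt+\Big(\frac{\tau^2}{\Gamma(q+1)^2\,n}\Big)^{1/(4q+4)}dW_t,\quad t\in[0,1],
\label{eq.wn}
\end{equation}
if and only if $\alpha>1/2$. The threshold is thus the same as in regression (cf. Brown and Zhang \cite{bz}). It follows that for $\alpha>1/2$ the minimax risks in (\ref{eq.mod1}) and (\ref{eq.wn}) agree including the constant. Theorem \ref{thm.sbm} shows that model (\ref{eq.mod2}) behaves differently. Its minimax rate is $n^{-\alpha/(4\alpha+2)}$ for $\alpha\geq(1+\sqrt{17})/8\approx0.64$, but
\[
n^{-2\alpha(2\alpha-1)/[(4\alpha-1)(\alpha+1)]}\quad\text{for }\ 1/2<\alpha<(1+\sqrt{17})/8,
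\]
and no polynomial rate is attainable for $\alpha\leq1/2$.

None of the proofs needs the spectral decomposition of the process, which was the obstacle in \cite{msh}. For Theorem \ref{thm.equiv} we also avoid cutting the data into independent blocks, as is done in \cite{rei}. Instead we lower the noise level continuously. This turns the data into a diffusion in $\R^n$ whose drift carries all information on $\sigma$, and an adapted rotation makes that drift nearly deterministic. The embedding is the one used in stochastic localization (Eldan \cite{eld}), and its use for Gaussian approximation is inspired by Eldan et {\it al.} \cite{emz}. The rotation is built from coarse to fine scales, in the spirit of the dyadic couplings of Brown et {\it al.} \cite{bclz}. Localization by a preliminary estimator goes back to Nussbaum \cite{nus}, and our estimators use pre-averaging (Jacod et {\it al.} \cite{jac}).

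The elbow in model (\ref{eq.mod2}) arises because small oscillations of $\sigma$, multiplied by $W$, can imitate additional volatility. A rough mean has a similar effect in variance estimation, and we borrow the moment matching device of Wang et {\it al.} \cite{wang}. The additional difficulty here is that the imitation depends on the path of $W$, whereas the prior on $\sigma$ must not.

Two questions are not settled here: asymptotic equivalence for $q<0$, and whether $\sigma^2$ can be estimated consistently in model (\ref{eq.mod2}) when $\alpha\leq1/2$.

\section{Results}

We write $f=\sigma^2$. For $\alpha,L>0$ and $0<l<u$ let $\cF=\mathcal C^b(\alpha,L)$ be the set of $f:[0,1]\to[l,u]$ with $|f^{(j)}(s)-f^{(j)}(t)|\leq L|s-t|^{\alpha-j}$, where $j$ is the largest integer strictly below $\alpha$. The minimax risk is
\[
\cR_n:=\inf_{\hat f}\sup_{f\in\cF}\E\|\hat f-f\|_2^2,
\]
with $\|\cdot\|_2$ the norm of $L_2[0,1]$. We denote by $d_K$, $d_{TV}$ and $\Delta$ the Kullback-Leibler divergence, the total variation distance and the Le Cam distance, and put $d_H^2(P,Q)=1-\int\sqrt{dP\,dQ}$. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $q,\alpha,L,l,u,\tau$ and on auxiliary exponents. The standard facts that we use are stated in Lemma \ref{lem.facts}.

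It is convenient to rescale time. Put
\[
p:=q+1,\qquad\gamma:=\frac1{2p},\qquad N_n:=\big(n\Gamma(p)^2/\tau^2\big)^{\gamma},
\]
and let $k(x):=x^q/\Gamma(p)$ for $x>0$ and $k(x):=0$ otherwise. For real $N\leq n$, always assumed large enough, let $\delta:=N/n$ and
\[
R_x:=\delta^{1/2}\big(k(i\delta-x)\big)_{i=1,\ldots,n}\in\R^n,\qquad Rg:=\int_0^Ng(x)R_x\,dx.
\]
A function $f$ on $[0,1]$ is identified with $f(\cdot/N)$ on $[0,N]$ and with the corresponding multiplication operator. We write $\|\cdot\|$ for the norm of $L_2[0,N]\subset L_2(\R)$ and for operator norms, and $|\cdot|$ for the Euclidean norm. Let $\cE(N,n)$ be the experiment of observing
\[
y\sim P_f:=\cN(0,\Sigma_f),\qquad\Sigma_f:=I_n+RfR^*,\qquad f\in\cF.
\]
The $(i,j)$ entry of $RfR^*$ equals $N^{2p}n^{-1}\int_0^1f(s)k(i/n-s)k(j/n-s)ds$. Hence model (\ref{eq.mod1}), divided by $\tau$, is $\cE(N_n,n)$. An event holds \emph{with high probability} if its complement has probability $O(N^{-r})$ for every $r$, uniformly in $f$.

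The information on $f$ is described by the operators
\[
F:=\Sigma_f^{-1}R,\qquad B:=R^*\Sigma_f^{-1}R,\qquad D:=F^*F=B-BfB.
\]
The kernel of $B$ is $B(x,z)=R_x^t\Sigma_f^{-1}R_z$. We write $B_x:=B(\cdot,x)$, and likewise for $D$. Since $\Sigma_f\geq I_n$ and $\Sigma_f\geq lRR^*$,
\begin{equation}
\|\Sigma_f^{-1/2}R\|+\|F\|+\|B\|+\|D\|\lesssim1,\qquad\|D_x\|^2\lesssim\|B_x\|^2\lesssim B(x,x).
\label{eq.basic}
\end{equation}
The first lemma takes the place of eigenvalue computations.

\begin{lem}
\label{lem.kl}
Let $q>-1/2$ and let $f$ and $f+g$ take values in $[l,u]$. Then
\begin{equation}
d_K(P_{f+g},P_f)\lesssim\iint g(x)g(z)B(x,z)^2\,dx\,dz\lesssim\int_0^Ng(x)^2B(x,x)\,dx.
\label{eq.kl}
\end{equation}
Moreover $\int_0^NB(x,x)dx\lesssim N$, and $\sup_xB(x,x)\lesssim1$ if $q\geq0$.
\end{lem}

\begin{proof}
We have $\Sigma_{f+g}\geq(l/u)\Sigma_f$, and the double integral is the squared Frobenius norm of $\Sigma_f^{-1/2}RgR^*\Sigma_f^{-1/2}$. So the first inequality is Lemma \ref{lem.facts}(i). The second follows from $2|g(x)g(z)|\leq g(x)^2+g(z)^2$ and (\ref{eq.basic}).

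Take an integer $M\geq q+2$ and a bounded function $\varphi$ supported in $[0,1]$ with $\int\varphi=1$ and $\int x^j\varphi(x)dx=0$ for $1\leq j<M$. The function $\varrho:=k-k*\varphi$ vanishes on $(-\infty,0]$, is locally square integrable, and is $O(x^{q-M})$ at infinity by Taylor's formula. It is bounded if $q\geq0$. For $x\in[0,N]$,
\[
R_x=\delta^{1/2}\big(\varrho(i\delta-x)\big)_i+R\,\varphi(\cdot-x),
\]
because $k(i\delta-z)=0$ for $z\geq N$. By (\ref{eq.basic}),
\[
B(x,x)=|\Sigma_f^{-1/2}R_x|^2\lesssim1+\delta\sum_{i=1}^n\varrho(i\delta-x)^2.
\]
The integral of the right-hand side is at most $N+N\|\varrho\|^2$. For $q\geq0$ the right-hand side is bounded.
\end{proof}

\begin{lem}
\label{lem.est}
Let $q>-1/2$ and $\alpha>0$. In $\cE(N,n)$ there is an estimator $\tilde f$ with values in $[l,u]$ such that for every $r\geq2$
\[
\sup_{f\in\cF}\sup_{t\in[0,1]}\E|\tilde f(t)-f(t)|^r\lesssim N^{-r\alpha/(2\alpha+1)}.
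\]
\end{lem}

\begin{proof}
Let $M\geq q+2$ be an integer, $\ell:=\lceil1/\delta\rceil$ and $s:=\ell\delta\in[1,2]$. Cut $\{1,\ldots,n\}$ into $m\asymp N$ consecutive groups, each made of $M+1$ runs of $\ell$ indices, and discard the remainder. Let $w_j$ be the unit vector supported on the $j$-th group which is proportional to $(-1)^i\binom Mi$ on its $i$-th run, $i=0,\ldots,M$. Put $x_j:=j(M+1)s$ and $\psi_j:=R^*w_j$.

Up to a factor of order one, $\psi_j$ is an average of $\ell$ functions $x\mapsto(\nabla^Mk)(z-x)$ with $|z-x_j|\leq(M+1)s$, where $\nabla$ is the difference operator with step $s$. Since $\nabla^Mk$ is locally square integrable and $O(|x|^{q-M})$ at infinity, $\|(1+|\cdot-x_j|)\psi_j\|\lesssim1$. On $[x_j-s,x_j-3s/4]$ only the last run contributes to $\psi_j$, and all terms have the same sign. This gives $\|\psi_j\|\gtrsim1$.

Now $\Cov(w_i^ty,w_j^ty)=\mathbb I_{\{i=j\}}+\int f\psi_i\psi_j=O((1+|i-j|)^{-1})$. The variables $Z_j:=((w_j^ty)^2-1)/\|\psi_j\|^2$ therefore satisfy
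\[
\E Z_j=f(x_j)+O\big(N^{-(\alpha\wedge1)}\big),\qquad|\Cov(Z_i,Z_j)|\lesssim(1+|i-j|)^{-2}.
\]
Smooth the $Z_j$ with the weights of Lemma \ref{lem.facts}(iv) and bandwidth $h=N^{-1/(2\alpha+1)}$. The bias is $O(h^\alpha+N^{-(\alpha\wedge1)})=O(h^\alpha)$ and the variance is $O(1/(Nh))$. Lemma \ref{lem.facts}(ii) gives the higher moments. Finally, truncate to $[l,u]$.
\end{proof}

\begin{thm}
\label{thm.rate}
Assume model (\ref{eq.mod1}) with $q>-1/2$ and let $\alpha>0$. Then, as $n\to\infty$,
\[
\cR_n\asymp n^{-2\alpha/[(2q+2)(2\alpha+1)]}.
\]
\end{thm}

\begin{proof}
Let $N=N_n$. The upper bound is Lemma \ref{lem.est}. For the lower bound let $m:=\lceil N^{1/(2\alpha+1)}\rceil$, $h:=1/m$, $c_0:=(l+u)/2$, and let $\phi\neq0$ be smooth with support in $(0,1)$. For small $\kappa>0$ the functions
\begin{equation}
f_\omega(t):=c_0+\kappa h^\alpha\sum_{j=1}^m\omega_j\phi(t/h-j+1),\qquad\omega\in\{0,1\}^m,
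\label{eq.hyp}
\end{equation}
belong to $\cF$. Let $\omega^j$ be $\omega$ with the $j$-th coordinate flipped. The bumps have disjoint supports, so by Lemma \ref{lem.kl}
\[
\sum_{j=1}^md_K(P_{f_{\omega^j}},P_{f_\omega})\lesssim\kappa^2h^{2\alpha}\int_0^NB(x,x)dx\lesssim\kappa^2m.
\]
For small $\kappa$, Pinsker's inequality shows that $d_{TV}(P_{f_{\omega^j}},P_{f_\omega})$ is at most $1/2$ on average over $j$. Lemma \ref{lem.facts}(v) yields $\cR_n\gtrsim h^{2\alpha}$.
\end{proof}

\begin{rem}
The proof of the lower bound applies to any square integrable kernel $K(s,t)$ in place of $(t-s)^q$. If $\lambda_1,\ldots,\lambda_n$ are the eigenvalues of the covariance matrix of the sampled signal for $\sigma=1$, then $\Tr B\asymp d_n:=\sum_i\lambda_i/(\lambda_i+\tau^2)$. Hence $\cR_n\gtrsim d_n^{-2\alpha/(2\alpha+1)}$ whenever $d_n\to\infty$.
\end{rem}

We turn to asymptotic equivalence. Put
\[
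a(c):=\Big(\frac{4q+2}{\sin\pi\gamma}\Big)^{1/2}c^{\gamma/2}
\]
and let $\cG(N)$ be the experiment $dZ_t=a(f(t))dt+N^{-1/2}dW_t$, $t\in[0,1]$, $f\in\cF$. Thus (\ref{eq.wn}) is $\cG(N_n)$. The next lemma is the core of the argument. It says that one rotation, computed from the data, maps the increments of $a(f)$ to those of $-\Sigma_f^{-1}y$.

\begin{lem}
\label{lem.key}
Let $q\geq0$, $1/2<\alpha\leq1$, $\eta:=(2\alpha-1)/20$ and $n\geq N^{3/2}$. Let $m\in[N,n]$ be a power of two, $V\subset L_2[0,1]$ the space of step functions on $m$ equal intervals and $\Pi$ the orthogonal projection onto $V$. There are an estimator $\hat f\in\cF$ and a linear isometry $\hat J:(V,\|\cdot\|_2)\to\R^n$, both measurable functions of $(N,y)$, such that
\[
\sup_{f\in\cF}\E\Big|\big(\Sigma_{\hat f}^{-1}-\Sigma_f^{-1}\big)y-\sqrt{\gamma N}\,\hat J\,\Pi\big(a(f)-a(\hat f)\big)\Big|^2\lesssim N^{-\eta}.
\]
\end{lem}

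\begin{proof}
We use the norm $\|\cdot\|=\sqrt N\|\cdot\|_2$ on $V$, which absorbs the factor $\sqrt N$. Put $v:=N^{-1/4-\eta}$. For an isometry $J$ and $f_0\in\cF$ let
\[
\Psi(J,f_0,w):=\sup_{f'\in\cF,\ \|f'-f_0\|_\infty<w}\Big|\big(\Sigma_{f_0}^{-1}-\Sigma_{f'}^{-1}\big)y-\sqrt\gamma\,J\,\Pi\big(a(f')-a(f_0)\big)\Big|.
\]
We first show that with high probability there is an isometry $J$, depending on $y$ and on the true $f$, with
\begin{equation}
\Psi(J,f,v)\lesssim N^{-\eta/2}.
\label{eq.oracle}
\end{equation}

\emph{Step 1: linearization.} Define
\begin{equation}
\xi:=R^*\Sigma_f^{-1}y,\qquad\nu:=\frac1{\sqrt\gamma\,a'(f)},\qquad Gh:=F(h\nu\xi).
\label{eq.G}
\end{equation}
The process $\xi$ is Gaussian with covariance $B$. By Lemmas \ref{lem.kl} and \ref{lem.facts}(ii), with high probability $\int_I\xi^2\leq N^{\eta/4}$ for all intervals $I\subset[0,N]$ of length one. We work on this event.

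Let $f'\in\cF$ with $\|f'-f\|_\infty<v$, and put $g:=f'-f$ and $h:=\sqrt\gamma(a(f')-a(f))$. Then $h\nu=g+O(v^2)$ and
\begin{equation}
\big(\Sigma_f^{-1}-\Sigma_{f'}^{-1}\big)y=\Sigma_{f'}^{-1}R(g\xi),\qquad\Sigma_{f'}^{-1}R-F=-\Sigma_{f'}^{-1}RgB.
\label{eq.res}
\end{equation}
By (\ref{eq.basic}), the vector $(\Sigma_f^{-1}-\Sigma_{f'}^{-1})y$ differs from $Gh$ by $O(v^2\|\xi\|)=O(N^{-\eta})$.

\emph{Step 2: rotation.} Let $j_0:=\lfloor\frac12\log_2N\rfloor$ and $j_1:=\lfloor(1-\eta)\log_2N\rfloor$. Intervals of level $j$ are the $2^j$ dyadic subintervals of $[0,N]$ of length $N2^{-j}$. Let $S$ be the union of the intervals of level $j_0$ contained in $[T,N-T]$, where $T:=N^{1/2+\eta/4}$. Let $V_j\subset V$ consist of the functions which are constant on the intervals of level $j$ and vanish outside $S$. By Lemma \ref{lem.gram}, with high probability,
\begin{equation}
\big||Gh'|^2-\|h'\|^2\big|\leq\rho_j\|h'\|^2\ \text{ for all }h'\in V_j,\ j_0\leq j\leq j_1,\quad\rho_j:=N^{\eta/4}(2^j/N)^{1/2}.
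\label{eq.gram}
\end{equation}
As $\rho_{j_1}\to0$, Lemma \ref{lem.gs} provides an isometry $J:V_{j_1}\to\R^n$, which we extend to an isometry on $V$. It does not depend on $f'$.

Let $h^\circ=\sum_{j=j_0}^{j_1}h_j$ be the projection of $h$ onto $V_{j_1}$, with $h_{j_0}\in V_{j_0}$ and $h_j\in V_j\ominus V_{j-1}$. The function $h$ is $O(v)$ and $\alpha$-H\"older on $[0,1]$ with a bounded constant. Hence $\|h_{j_0}\|\lesssim N^{1/2}v$ and $\|h_j\|\lesssim N^{1/2}2^{-j\alpha}$ for $j>j_0$, so that
\[
|Gh^\circ-Jh^\circ|\lesssim\sum_j\rho_j\|h_j\|\lesssim N^{\eta/4}\Big(N^{1/4}v+\sum_{j>j_0}2^{j(1/2-\alpha)}\Big)\lesssim N^{-3\eta/4}.
\]
Further, $h-h^\circ$ is $O(2^{-j_1\alpha})$ on $S$ and $O(v)$ on the complement, which has length $O(T)$. Therefore
\[
|Gh-Gh^\circ|+\|\Pi h-h^\circ\|\lesssim N^{\eta/8}\big(N^{1/2}2^{-j_1\alpha}+T^{1/2}v\big)\lesssim N^{-3\eta/4}.
\]
This proves (\ref{eq.oracle}).

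\emph{Step 3: removing the dependence on $f$.} Fix countable dense sequences in $(\cF,\|\cdot\|_\infty)$ and in the set of isometries. Let $\hat f$ be the first function whose maximal distance to $\tilde f$ of Lemma \ref{lem.est}, over $\lceil N\rceil$ equidistant points, is within $1/N$ of the infimum. Since $\alpha/(2\alpha+1)>1/4+\eta$, we have $\|\hat f-f\|_\infty<v/2$ with high probability. Let $\hat J$ be the first isometry for which $\Psi(\cdot,\hat f,v/2)$ is within $1/N$ of its infimum.

If $\|\hat f-f\|_\infty<v/2$, the triangle inequality gives $\Psi(J,\hat f,v/2)\leq2\Psi(J,f,v)$. So $\Psi(\hat J,\hat f,v/2)\lesssim N^{-\eta/2}$ with high probability, and $f'=f$ is admissible in this supremum. On the exceptional event the vector in the statement has norm $O(\|\xi\|+\sqrt N)$ by (\ref{eq.res}). As $\E\|\xi\|^4\lesssim N^2$, this event is negligible by the Cauchy-Schwarz inequality.
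\end{proof}

\begin{thm}
\label{thm.equiv}
Let $q\geq0$.
\begin{itemize}
\item[(i)] If $\alpha>1/2$, there is a $c>0$ such that $\Delta(\cE(N_n,n),\cG(N_n))\lesssim n^{-c}$.
\item[(ii)] If $\alpha\leq1/2$, then $\liminf_{n\to\infty}\Delta(\cE(N_n,n),\cG(N_n))>0$.
\end{itemize}
\end{thm}

\begin{proof}
Write $N=N_n$ and note that $N\lesssim n^{1/2}$.

(i) For $\alpha>1$ the class $\cF$ is contained in some $\mathcal C^b(1,L')$, so we may assume $\alpha\leq1$. Let $X\in\R^n$ be the vector of stochastic integrals in (\ref{eq.mod1}), divided by $\tau$. With an independent Brownian motion $W'$ in $\R^n$ put
\[
U_\theta:=\theta X+W'_\theta,\qquad0\leq\theta\leq1.
\]
Then $y_\theta:=U_\theta/\sqrt\theta$ is an observation from $\cE(N(\theta),n)$, where $N(\theta):=N\theta^\gamma$. Given $U_\theta$, the path up to time $\theta$ is a Brownian bridge, so $U_\theta$ is sufficient for that path. In particular, the laws $\mathbb P_f$ of $U$ form an experiment equivalent to $\cE(N,n)$. By the innovation theorem (\cite{ls}, Chapter 7), $U$ is under $\mathbb P_f$ a Brownian motion with drift
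\[
\mu_\theta^f=\E[X\mid U_\theta]=\theta^{-1/2}\big(y_\theta-\Sigma_{f,\theta}^{-1}y_\theta\big),
\]
where $\Sigma_{f,\theta}$ is the covariance matrix in $\cE(N(\theta),n)$.

Define $\theta_0$ by $N(\theta_0)=\sqrt N$ and let $m$ be the power of two in $[N,2N)$. For $\theta\geq\theta_0$ let $\hat f_\theta$ and $\hat J_\theta$ be given by Lemma \ref{lem.key}, applied to $y_\theta$ with this $m$. Put $w_\theta:=(\gamma N(\theta)/\theta)^{1/2}$, so that $\int_{\theta_0}^1w_\theta^2d\theta=N':=N-\sqrt N$. Let $\mathbb Q_f$ be the law under which $U$ is a Brownian motion with drift $\mu^f_\theta$ on $[0,\theta_0]$ and with drift
\[
b_\theta+w_\theta\hat J_\theta\Pi a(f)\ \text{ on }(\theta_0,1],\qquad b_\theta:=\mu_\theta^{\hat f_\theta}-w_\theta\hat J_\theta\Pi a(\hat f_\theta).
\]
Note that $b_\theta$ does not depend on $f$. For fixed $n$ all these drifts grow at most linearly in $U_\theta$. Hence $\mathbb P_f$ and $\mathbb Q_f$ are given by their Girsanov densities with respect to Wiener measure (\cite{ks}, Corollary 3.5.16). The difference of the two drifts is $\theta^{-1/2}$ times the vector in Lemma \ref{lem.key}, and so
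\[
d_K(\mathbb P_f,\mathbb Q_f)\lesssim\int_{\theta_0}^1N(\theta)^{-\eta}\,\frac{d\theta}\theta\lesssim N^{-\eta/2}.
\]

The experiment $(\mathbb Q_f)$ can be identified exactly. Consider the $V$-valued statistic
\[
Z:=\int_{\theta_0}^1w_\theta\hat J_\theta^*\,(dU_\theta-b_\theta\,d\theta).
\]
Since $\hat J_\theta^*\hat J_\theta$ is the identity, the density of $\mathbb Q_f$ is the product of a factor free of $f$, a function of $f$ and $U_{\theta_0}$, and
\[
\exp\big(\langle\Pi a(f),Z\rangle_2-\tfrac12N'\|\Pi a(f)\|_2^2\big).
\]
Thus $(U_{\theta_0},Z)$ is sufficient. By L\'evy's characterization of Brownian motion, $Z$ is under $\mathbb Q_f$ independent of $U_{\theta_0}$ and normal with mean $N'\Pi a(f)$ and covariance $N'$ times the identity of $V$. Observing $Z$ is equivalent to observing $\cG(N')$ with $a(f)$ replaced by $\Pi a(f)$. This replacement costs $N'\|a(f)-\Pi a(f)\|_2^2/2\lesssim N^{1-2\alpha}$ in Kullback-Leibler divergence. We conclude that
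\[
\Delta\big(\cE(N,n),\ \cE(\sqrt N,n)\otimes\cG(N')\big)\lesssim N^{-\eta/4}.
\]

It remains to discard the first factor. In $\cG(N')$ a truncated histogram estimator of $a(f)$ yields an estimator $\check f$ with values in $[l,u]$ and $\E\|\check f-f\|_2^2\lesssim N^{-2\alpha/(2\alpha+1)}$. Simulate an observation from $\cE(\sqrt N,n)$ with parameter $\check f$. By Lemma \ref{lem.kl} the expected Kullback-Leibler divergence from the true law is
\[
O\big(\sqrt N\,\E\|\check f-f\|_2^2\big)=O(N^{-2\eta}).
\]
Hence $\cE(\sqrt N,n)\otimes\cG(N')$ is within $O(N^{-\eta})$ of $\cG(N')$. By the same argument so is $\cG(\sqrt N)\otimes\cG(N')$, which is equivalent to $\cG(N)$.

(ii) For fixed $K\geq1$ compare the constant $c_0=(l+u)/2$ with $c_0+g$, where
\[
g(t):=\tfrac L2(KN)^{-1/2}\cos(KNt),\qquad t\in[0,1].
\]
Both lie in $\mathcal C^b(1/2,L)\subset\cF$ for large $n$. We have $N\|a(c_0+g)-a(c_0)\|_2^2\to a'(c_0)^2L^2/(8K)$. So in $\cG(N)$ the total variation distance between the two laws converges to a limit of order $K^{-1/2}$. On the other hand, (\ref{eq.kl}) and Lemma \ref{lem.kernel}(i), together with $\|B_x\|\lesssim1$ near the boundary, give
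\[
\limsup_{n\to\infty}d_K(P_{c_0+g},P_{c_0})\lesssim\frac1K\Big|\int_\R\beta_{c_0}(z)^2\cos(Kz)\,dz\Big|.
\]
By the Riemann-Lebesgue lemma this is $o(1/K)$ as $K\to\infty$. For large $K$ the two total variation distances therefore stay apart, and their difference is at most twice the Le Cam distance.
\end{proof}

Since the Le Cam distance decays polynomially, the comparison extends to the unbounded quadratic loss.

\begin{cor}
\label{cor.const}
Let $q\geq0$ and $\alpha>1/2$. The ratio of the minimax risks $\cR_n$ in models (\ref{eq.mod1}) and (\ref{eq.wn}) tends to one.
\end{cor}

\begin{proof}
Let $s:=N_n^{-\alpha/(2\alpha+1)}n^{c/4}$, with $c$ from Theorem \ref{thm.equiv} and so small that $s\to0$. In each experiment there is a pilot estimator with values in $[l,u]$ which is within $L_2$-distance $s$ of $f$ with high probability. Use Lemma \ref{lem.est} in (\ref{eq.mod1}) and a local polynomial estimator of $a(f)$ in (\ref{eq.wn}). Transfer an estimator from one experiment to the other by randomization, and project it onto the ball of radius $s$ around the pilot. If this ball contains $f$, the projection does not increase the loss, and the new loss is at most $4s^2$. Otherwise the loss is bounded. So the two minimax risks differ by $O(s^2n^{-c})$, which is $o(\cR_n)$ by Theorem \ref{thm.rate}.
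\end{proof}

Our last result concerns model (\ref{eq.mod2}). For $\alpha>1/2$ put
\[
r(\alpha):=\min\Big\{\frac\alpha{4\alpha+2},\ \frac{2\alpha(2\alpha-1)}{(4\alpha-1)(\alpha+1)}\Big\}.
\]
The first term is the minimum if and only if $\alpha\geq\alpha_*:=(1+\sqrt{17})/8$.

\begin{thm}
\label{thm.sbm}
Assume model (\ref{eq.mod2}). If $\alpha>1/2$, then $\cR_n\asymp n^{-2r(\alpha)}$. If $\alpha\leq1/2$, then $n^c\cR_n\to\infty$ for every $c>0$.
\end{thm}

\begin{proof}
The second claim follows from the first by inclusion of the classes, because $r(\alpha)\to0$ as $\alpha\downarrow1/2$. Let $\alpha>1/2$ and $\alpha':=\alpha\wedge1$. Choose $h\asymp n^{-r(\alpha)/\alpha}$, and $b\asymp n^{-1/2}$ if $\alpha\geq\alpha_*$, $b\asymp h^{\alpha/(2\alpha-1)}$ if $\alpha<\alpha_*$. In both cases
\begin{equation}
n^{-1}\ll b\ll h,\qquad nb^2\lesssim1,\qquad n^2b^3h^{2\alpha+1}\asymp1,\qquad b^{2\alpha'-1}\lesssim h^\alpha.
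\label{eq.scales}
\end{equation}
We have to show $\cR_n\asymp h^{2\alpha}$.

\emph{Upper bound.} Let $\ell:=\lceil nb\rceil$, cut the indices into consecutive groups of $2\ell$, and let $t_j$ be the grid point preceding the $j$-th group. Let $w_j$ be $-(2\ell)^{-1/2}$ on the first half of this group, $(2\ell)^{-1/2}$ on the second half and zero elsewhere. Then $w_j^t\tilde Y=\zeta_j+d_jW_{t_j}$, where
\[
d_j:=\sum_iw_{j,i}\sigma(i/n),\qquad\zeta_j:=\sum_iw_{j,i}\big(\sigma(i/n)(W_{i/n}-W_{t_j})+\tau\epsilon_{i,n}\big).
\]
The variable $\zeta_j$ is independent of everything up to time $t_j$. With $s^2:=\Var(\sum_iw_{j,i}W_{i/n})\asymp nb^2$ we have
\[
\Var\zeta_j=\tau^2+s^2\big(f(t_j)+O(b^{\alpha'})\big),\qquad d_j^2\lesssim s^2b^{2\alpha'-1}.
\]
Hence $((w_j^t\tilde Y)^2-\tau^2)/s^2$ is the sum of $f(t_j)$, a martingale difference with variance $O(s^{-4})$, and a remainder with second moment $O(b^{4\alpha'-2})$. Smoothing as in Lemma \ref{lem.facts}(iv) gives the risk $O(h^{2\alpha}+(n^2b^3h)^{-1}+b^{4\alpha'-2})$, which is $O(h^{2\alpha})$ by (\ref{eq.scales}).

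\emph{Lower bound for $\alpha\geq\alpha_*$.} Take $\sigma_\omega^2=f_\omega$ from (\ref{eq.hyp}) with $q=0$. If $\omega_j=0$, then $\sigma_{\omega^j}=(1+\varphi)\sigma_\omega$, where $\varphi$ is supported in the $j$-th block, $|\varphi|\lesssim\kappa h^\alpha$ and $|\varphi'|\lesssim h^{\alpha-1}$. By Girsanov's theorem, the Kullback-Leibler divergence between the laws of $(1+\varphi)W$ and $\int_0^\cdot(1+\varphi)dW$ is $O(\|\varphi'\|_2^2)=O(h^{2\alpha-1})=o(1)$. So we may replace the first process by the second. After division by $\sigma_\omega(i/n)$ the data are then a randomization of model (\ref{eq.mod1}) with $q=0$, noise level $\tau/\sqrt u$ and volatility $1$ or $(1+\varphi)^2$. By Lemma \ref{lem.kl} the divergence between these two laws is $O(\kappa^2\sqrt n\,h^{2\alpha+1})=O(\kappa^2)$. For small $\kappa$, Lemma \ref{lem.facts}(v) gives $\cR_n\gtrsim h^{2\alpha}$.

\emph{Lower bound for $\alpha<\alpha_*$.} Multiplying the data by a constant, we may assume $l<1<u$. Take $h$ and $b$ to be powers of two and put $\varepsilon:=h^\alpha\asymp b^{2\alpha-1}$.

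We first construct a prior. Let $\lambda:=\log\sigma$ vanish on $[0,1/2]$ and divide $[1/2,1]$ into blocks of length $h$. Independently on each block $I_0$ let $\lambda=\sum_Ie_I\Lambda_I$. The sum runs over the dyadic intervals $I\subset I_0$ with $|I|>b$, and $\Lambda_I$ is the tent function of height one on $I$. Denote the parent of $I$ by $I^-$. For small constants $\rho,\kappa>0$ set $e_{I_0}:=\omega\kappa\varepsilon$, $v_{I_0}:=\rho\varepsilon$ and, for $I\neq I_0$,
\[
e_I:=(v_I|I|)^{1/2}\zeta_I,\qquad v_I:=v_{I^-}+\rho\varepsilon c_IU_I,\qquad c_I:=\frac{(|I|/h)^{1/4}}{12}+\frac1{2\log_2(h/b)}.
\]
Here $\omega$, the $U_I$ and the $\zeta_I$ are independent. The variable $\omega$ is uniform on $\{0,1\}$, and $U_I$ has density $\cos^2(\pi x/2)$ on $[-1,1]$. The variable $\zeta_I$ is bounded and shares its first $M$ moments with $\cN(0,1)$, as provided by Gauss-Hermite quadrature. We fix $M$ so large that $n\varepsilon^{M/2}\to0$.

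The $c_I$ sum to less than one along every branch, so $0<v_I<2\rho\varepsilon$. As $\varepsilon\lesssim|I|^{2\alpha-1}$, we get $|e_I|\lesssim(\kappa+\sqrt\rho)|I|^\alpha$. For $0<s<1$, a sum of tents with $|e_I|\leq A|I|^s$ is $s$-H\"older with constant $O(A)$. Taking $s=\alpha$ shows that $\sigma^2\in\cF$ if $\rho,\kappa$ are small and $n$ is large. We now fix $\rho$; the constants below do not depend on $\kappa$. Taking $s=1/2$ for the terms $I\neq I_0$ and using $h=o(\varepsilon)$, we find that uniformly on $I_0$
\begin{equation}
\lambda=\omega\kappa\varepsilon\Lambda_{I_0}+o(\varepsilon),\qquad|\lambda(s)-\lambda(t)|\lesssim\kappa\varepsilon|s-t|/h+(\varepsilon|s-t|)^{1/2}.
\label{eq.lambda}
\end{equation}
In particular, functions $\sigma^2$ with different values of $\omega$ are at distance $\gtrsim\kappa\varepsilon h^{1/2}$ in $L_2(I_0)$.

Reveal $W$ at the endpoints of all blocks, where $\sigma=1$. The blocks are then conditionally independent. With probability bounded away from zero, the two values at the ends of a given block lie in $[2,3]$ and differ by at most $h^{1/2}$. Condition on such values. By Lemma \ref{lem.facts}(v) it suffices to show that the laws of the data in this block under $\omega=0$ and $\omega=1$ are both within total variation distance $1/4$ of one reference law.

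Let $X:=\sigma W$. For a function $g$, write $\bar g_I$ for the mean of its values at the endpoints of $I$ and $g_I$ for its value at the midpoint. Define
\[
A_I:=\frac{e^{2\bar\lambda_I}-1}{4\max(\bar X_I,1)^2},\qquad T_I:=v_I+A_I,
\]
so that $T_{I_0}=\rho\varepsilon$. We enlarge the data to the following sequence: first $X_{I_0}$; then $T_I$ followed by $X_I$, for all $I\neq I_0$ in order of decreasing length; finally the vectors of observations in the intervals of length $b$. Under the reference law, given the earlier terms,
\[
X_{I_0}\sim\cN(\bar X_{I_0},h/4),\qquad T_I=T_{I^-}+\rho\varepsilon c_IU_I,\qquad X_I\sim\cN\big(\bar X_I,|I|(\tfrac14+T_I\bar X_I^2)\big),
\]
with an arbitrary rule if this variance is not positive. On each interval of length $b$ the reference observations are the linear interpolation of $X$ plus a standard Brownian bridge plus the noise.

We apply Lemma \ref{lem.seq}. At each step we condition on all variables of the prior and all values of $W$ generated before that step. The path of $W$ leaves $[3/2,7/2]$ within the block with probability $O(e^{-c/h})$, and there are $O(n)$ steps. So we may assume at each step that the values of $W$ generated so far lie in this range, and hence those of $X$ in $[1,4]$. We also use that $\E(W_t-W_s)^2\lesssim|t-s|$ within the block. The expected squared Hellinger distances are bounded as follows, using Lemma \ref{lem.facts}(i) for normal laws.

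(a) The step $X_{I_0}$ contributes $O(\varepsilon^2/h)=o(1)$.

(b) In truth, $T_I=T_{I^-}+(A_I-A_{I^-})+\rho\varepsilon c_IU_I$. The density of $U_I$ has finite Fisher information, so this step contributes $O(\E(A_I-A_{I^-})^2/(\varepsilon c_I)^2)$. We have
\[
|A_I-A_{I^-}|\lesssim|\bar\lambda_I-\bar\lambda_{I^-}|+\varepsilon|\bar X_I-\bar X_{I^-}|,
\]
which by (\ref{eq.lambda}) has second moment $O(\kappa^2\varepsilon^2|I|^2/h^2+\varepsilon|I|)$. There are $2^j$ intervals of length $h2^{-j}$, so the total is at most of order
\[
\sum_{1\leq j<\log_2(h/b)}\Big(\kappa^22^{-j/2}+\frac h\varepsilon\log^2n\Big)\lesssim\kappa^2+o(1).
\]

(c) Let $I=[s,t]\neq I_0$. Given in addition $\zeta_I$, the variable $X_I$ is normal with mean $e^{\bar\lambda_I+e_I}\bar W_I$ and variance $e^{2\bar\lambda_I+2e_I}|I|/4$. With $z:=(\lambda(t)-\lambda(s))/2$,
\[
\bar X_I=e^{\bar\lambda_I}\big(\bar W_I\cosh z+\tfrac12(W_t-W_s)\sinh z\big),\qquad|z|+|e_I|\lesssim|I|^\alpha.
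\]
The mean is therefore $\bar X_I(1+e_I)+O(|I|^{2\alpha}+|I|^\alpha|W_t-W_s|)$. Replacing the law of $X_I$ by $\cN(\bar X_I(1+e_I),e^{2\bar\lambda_I}|I|/4)$ costs $O(|I|^{4\alpha-1}+|I|^{2\alpha})=O(|I|^{2\alpha})$. These costs sum to $O(h^{2\alpha})$.

Next we integrate out $\zeta_I$. If $\zeta_I$ were standard normal, we would obtain exactly the reference law, because $e^{2\bar\lambda_I}/4+v_I\bar X_I^2=1/4+T_I\bar X_I^2$. The shift $\bar X_Ie_I$ is $O(\varepsilon^{1/2}|\zeta_I|)$ standard deviations. A Taylor expansion of the normal density in $L_1$, together with the matching moments, shows that the two mixtures are at total variation distance $O(\varepsilon^{(M+1)/2})$. The sum over $I$ is $o(1)$.

(d) On an interval $[s,t]$ of length $b$ the function $\lambda$ is linear, and $X$ is $e^\lambda$ times the sum of the linear interpolation of $W$ and a Brownian bridge. The $O(nb)$ observations are normal. Their means differ from the reference means by $O(b^{2\alpha}+b^\alpha|W_t-W_s|)$, and their covariances differ entrywise by $O(\kappa\varepsilon b)$. The reference covariance matrix is at least $\tau^2$ times the identity. By (\ref{eq.scales}) the total is at most of order
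\[
\frac hb\big(nb\cdot b^{2\alpha+1}+(nb)^2\kappa^2\varepsilon^2b^2\big)\lesssim o(1)+\kappa^2.
\]

Altogether the sum is $O(\kappa^2)+o(1)$. For small $\kappa$, Lemma \ref{lem.seq} bounds the distance to the reference law by $1/4$, and $\cR_n\gtrsim\varepsilon^2=h^{2\alpha}$ follows.
\end{proof}

\begin{appendices}

\section{Technical tools}

The first lemma shows that away from the boundary $B$ acts like a convolution. Let $\beta_c$ be the function with Fourier transform $b_c(\lambda):=(c+|\lambda|^{2p})^{-1}$. For $q\geq0$, both $b_c$ and $b_c'$ are square integrable, so uniformly in $c\in[l,u]$
\begin{equation}
\int|\beta_c|\lesssim\|(1+|\cdot|)\beta_c\|\lesssim1.
\label{eq.beta}
\end{equation}

\begin{lem}
\label{lem.kernel}
Let $q\geq0$, $n\geq N^{3/2}$, $f\in\mathcal C^b(1/2,L)$, $0<\eta<1$ and $T=N^{1/2+\eta/4}$.
\begin{itemize}
\item[(i)] For $x\in[T/2,N-T/2]$ and $c\in[l,u]$,
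\[
\|B_x-\beta_c(\cdot-x)\|\lesssim N^{-1/4}+|c-f(x)|.
\]
\item[(ii)] For $x\in[T,N-T]$, $\ \langle B_x,D_x\rangle=\gamma a'(f(x))^2+O(N^{-1/4})$.
\end{itemize}
\end{lem}

\begin{proof}
(i) We construct an approximate solution $w$ of $\Sigma_fw=R_x$. Let $\varphi$ be a Schwartz function whose Fourier transform is even, takes values in $[0,1]$, equals one on $[-1,1]$ and vanishes outside $[-2,2]$. Put
\[
\varphi_\pm:=N^{\pm1/2}\varphi(N^{\pm1/2}\,\cdot),\qquad\chi:=\beta_c*(\varphi_+-\varphi_-),
\]
and define $\psi$ by $\hat\psi(\lambda)=(-\mathrm i\lambda)^p\hat\chi(\lambda)$. The transforms $\hat\chi,\hat\psi$ are supported in $N^{-1/2}\leq|\lambda|\leq2N^{1/2}$. Away from zero, $k$ has Fourier transform $(\mathrm i\lambda)^{-p}$. Therefore
\begin{equation}
k(-\,\cdot)*\psi=\chi,\qquad\psi+c\,k*\chi=k*\varphi_+-k*\varphi_-.
\label{eq.conv}
\end{equation}
Moreover $\|\psi\|\lesssim1$ and $\|\chi-\beta_c\|+\|\varphi_-\|\lesssim N^{-1/4}$. The $j$-th derivatives of $\hat\chi$, $\hat\psi$ and $\hat\varphi_-$ are $O(N^{j/2})$. Hence $\chi$, $\psi$ and $\varphi_-$ are $O(|z|^{-r})$ on $|z|\geq T/2$, for every $r$. Sums and integrals of these functions, centered at $x$ and weighted by $k$, may thus be extended beyond $[0,N]$ with errors $O(N^{-r})$ in norm. We omit such errors below.

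Let $w:=\delta^{1/2}(\psi(i\delta-x))_{i\leq n}$. Then $R^*w$ is the convolution of $k(-\,\cdot)$ with the measure that has mass $\delta\psi(i\delta-x)$ at $i\delta$, $i\in\mathbb Z$. By Poisson's formula, the Fourier transform of this measure is the sum of the translates by $2\pi j/\delta$, $j\in\mathbb Z$, of the transform of $\psi(\cdot-x)$. These have disjoint supports because $\delta\leq N^{-1/2}$. The term $j=0$ contributes $\chi(\cdot-x)$, and the $j$-th term has norm $O((\delta/|j|)^p)$ after the convolution. So
\[
R^*w=\chi(\cdot-x)+e,\qquad\|e\|\lesssim\delta^p\leq N^{-1/2}.
\]
Together with (\ref{eq.conv}) this gives $R_x-\Sigma_fw=s+Rg$, where
\[
s_i:=\delta^{1/2}(k-k*\varphi_+)(i\delta-x),\qquad g:=\varphi_-(\cdot-x)-(f-c)\chi(\cdot-x)-fe.
\]
Since $\int\varphi=1$, all higher moments of $\varphi$ vanish and $q\geq0$, we have $|(k-k*\varphi)(z)|\lesssim(1+|z|)^{-1}$. By scaling,
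\[
|s|^2\lesssim\delta\sum_i\big(1+N^{1/2}|i\delta-x|\big)^{-2}\lesssim N^{-1/2}.
\]
From $|f(z)-f(x)|\leq L(|z-x|/N)^{1/2}$ and (\ref{eq.beta}) we get $\|g\|\lesssim N^{-1/4}+|c-f(x)|$. Finally $B_x-R^*w=F^*s+Bg$, and (i) follows from (\ref{eq.basic}) and (\ref{eq.beta}).

(ii) Let $c=f(x)$ and let $\beta^\circ$ be $\beta_c$ restricted to $[-\sqrt N,\sqrt N]$. All of the following approximations hold in $L_2$ with error $O(N^{-1/4})$, by (i) and (\ref{eq.beta}). First, $fB_x\approx c\beta^\circ(\cdot-x)$. For $|z-x|\leq\sqrt N$ we have $|f(z)-c|\lesssim N^{-1/4}$ and thus $B_z\approx\beta_c(\cdot-z)$. Hence
\[
B(fB_x)\approx c\int\beta^\circ(z-x)B_z\,dz\approx c\,(\beta_c*\beta_c)(\cdot-x).
\]
As $D_x=B_x-B(fB_x)$, we obtain $\langle B_x,D_x\rangle=\frac1{2\pi}\int(b_c^2-cb_c^3)+O(N^{-1/4})$. A beta integral gives
\[
\frac1{2\pi}\int b_c^2=\frac{\gamma(1-\gamma)}{\sin\pi\gamma}\,c^{\gamma-2}=2a'(c)^2,
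\]
and differentiation in $c$ gives $\frac c{2\pi}\int b_c^3=(2-\gamma)a'(c)^2$.
\end{proof}

\begin{lem}
\label{lem.gram}
In the setting of Lemma \ref{lem.key}, with $G$ as in (\ref{eq.G}), the bound (\ref{eq.gram}) holds with high probability.
\end{lem}

\begin{proof}
Fix $j$ and let $d:=N2^{-j}\leq2N^{1/2}$. The letters $I,K$ denote intervals of level $j$ in $S$. Let $h=\sum_Ih_I\mathbb I_I\in V_j$, so that $\|h\|^2=d\sum_Ih_I^2$.

We begin with the expectation. With the symmetric kernel $\Theta(x,z):=\nu(x)\nu(z)B(x,z)D(x,z)$,
\[
\E|Gh|^2=\iint h(x)^2\Theta(x,z)\,dz\,dx-\frac12\iint(h(x)-h(z))^2\Theta(x,z)\,dz\,dx.
\]
For $x\in I$, Lemma \ref{lem.kernel}, (\ref{eq.beta}), the H\"older continuity of $\nu$ and $\|D_x\|\lesssim1$ give
\[
\int\Theta(x,z)dz=1+O(N^{-1/4}),\qquad\int_{z\notin I}|\Theta(x,z)|dz\lesssim N^{-1/4}+\frac1{1+\operatorname{dist}(x,I^c)}.
\]
The last bound has average $O(d^{-1/2})$ over $x\in I$. Since $h$ is constant on $I$, it follows that $\E|Gh|^2=(1+O(d^{-1/2}))\|h\|^2$.

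For the fluctuation let $\zeta:=\nu\xi$, a Gaussian process with bounded covariance operator and bounded variance function. Define the matrix $Q(\zeta,\zeta')$ with entries $\langle\mathbb I_I\zeta,D\,\mathbb I_K\zeta'\rangle$. Then $|Gh|^2=\sum_{I,K}h_Ih_KQ(\zeta,\zeta)_{I,K}$. Let $\zeta'$ be an independent copy of $\zeta$. The processes $\zeta_\pm:=(\zeta\pm\zeta')/\sqrt2$ are again independent copies, and
\[
Q(\zeta,\zeta)-Q(\zeta',\zeta')=Q(\zeta_+,\zeta_-)+Q(\zeta_-,\zeta_+).
\]
By Jensen's inequality, the $L_{2r}$-norm of $\|Q(\zeta,\zeta)-\E Q(\zeta,\zeta)\|$ is at most twice that of $\|Z\|$, where $Z:=Q(\zeta,\zeta')$.

Given $\zeta'$, the matrix $Z$ is centered Gaussian. Put $z_K:=D\,\mathbb I_K\zeta'$. For a unit vector $s$,
\begin{align*}
\E\big[|Zs|^2\mid\zeta'\big]&\lesssim\sum_I\Big\|\mathbb I_I\sum_Ks_Kz_K\Big\|^2\lesssim\max_K\|\mathbb I_K\zeta'\|^2,\\
\E\big[|Z^ts|^2\mid\zeta'\big]&\lesssim\sum_K\sum_Is_I^2\|\mathbb I_Iz_K\|^2\leq\max_I\sum_K\|\mathbb I_Iz_K\|^2.
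\end{align*}
The quantities under the maxima are nonnegative quadratic forms in $\zeta'$ with mean $O(d)$. For the second one the mean is $O(\int_I\|D_x\|^2dx)$. There are at most $N$ of them, so Lemma \ref{lem.facts}(ii) and (iii) give $(\E\|Z\|^{2r})^{1/(2r)}\lesssim N^{1/r}d^{1/2}$ for every integer $r$. Thus, with high probability,
\[
\big||Gh|^2-\E|Gh|^2\big|\leq N^{\eta/8}d^{-1/2}\|h\|^2\quad\text{for all }h\in V_j.
\]
A union bound over $j$ completes the proof.
\end{proof}

\begin{lem}
\label{lem.gs}
Let $V_{j_0}\subset\dots\subset V_{j_1}$ be Euclidean spaces and $V_{j_0-1}:=\{0\}$. Let $G:V_{j_1}\to\R^n$ be linear with $||Gh|^2-\|h\|^2|\leq\rho_j\|h\|^2$ on $V_j$, where $\rho_j\leq1/4$. Then there is an isometry $J:V_{j_1}\to\R^n$ with $|Gh-Jh|\leq3\rho_j\|h\|$ for all $j$ and all $h\in V_j\ominus V_{j-1}$.
\end{lem}

\begin{proof}
Let $h\in V_j\ominus V_{j-1}$. For $h'\in V_{j-1}$, polarization gives
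\[
|\langle Gh,Gh'\rangle|\leq\rho_j\|h\|\|h'\|\leq\sqrt{4/3}\,\rho_j\|h\||Gh'|.
\]
So the projection of $Gh$ onto $GV_{j-1}$ has norm at most $\sqrt{4/3}\,\rho_j\|h\|$. Let $G_jh$ be $Gh$ minus this projection. The singular values of $G_j$ are within $4\rho_j/3$ of one, and the ranges of the $G_j$ are mutually orthogonal. Define $J:=G_j(G_j^*G_j)^{-1/2}$ on $V_j\ominus V_{j-1}$.
\end{proof}

The next lemma is a simple form of the classical bounds in terms of the Hellinger process (see Jacod and Shiryaev \cite{js}, Chapter V).

\begin{lem}
\label{lem.seq}
Let $P$ and $Q$ be laws of a finite sequence, and let $P_i$ and $Q_i$ be the conditional laws of the $i$-th term given the earlier ones. Put $S:=\sum_id_H^2(P_i,Q_i)$. Then $d_{TV}(P,Q)\leq4(\E_PS)^{1/3}$. This remains true if each $P_i$ is replaced by the conditional law given a larger $\sigma$-field.
\end{lem}

\begin{proof}
Fix $s\in(0,1)$. Let $Q'$ use $Q_i$ as long as $\sum_{j\leq i}d_H^2(P_j,Q_j)\leq s$, and $P_i$ afterwards. The conditional squared Hellinger distances between $P$ and $Q'$ sum to at most $s$ along every path. Backward induction, using $(1-x)(1-y)\geq1-x-y$, gives $d_H^2(P,Q')\leq s$ and hence $d_{TV}(P,Q')\leq\sqrt{2s}$. As $Q$ and $Q'$ agree on $\{S\leq s\}$,
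\[
d_{TV}(Q,Q')\leq Q'(S>s)\leq\E_PS/s+\sqrt{2s}.
\]
Take $s=(\E_PS)^{2/3}$; if this is not below one, there is nothing to prove. The last claim follows from the convexity of $d_H^2$.
\end{proof}

Finally we state the known results used above.

\begin{lem}
\label{lem.facts}
\begin{itemize}
\item[(i)] (\cite{msh}, Lemma 2.1; \cite{rei}, Appendix.) Let $\Sigma_0,\Sigma_1$ be positive definite and let $H$ be the Frobenius norm of $\Sigma_0^{-1/2}(\Sigma_1-\Sigma_0)\Sigma_0^{-1/2}$. If $\Sigma_1\geq C\Sigma_0$ with $0<C\leq1$, then $d_K(\cN(0,\Sigma_1),\cN(0,\Sigma_0))\leq H^2/(4C^2)$. In any case,
\[
d_H^2\big(\cN(\mu_1,\Sigma_1),\cN(\mu_0,\Sigma_0)\big)\lesssim|\Sigma_0^{-1/2}(\mu_1-\mu_0)|^2+H^2.
\]
\item[(ii)] (\cite{jan}, Chapter 5.) For polynomials of degree at most two in jointly Gaussian variables, all $L_r$-norms, $1\leq r<\infty$, are equivalent, with constants depending only on $r$.
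\item[(iii)] (Noncommutative Khintchine inequality, \cite{lpp}.) For an $m\times m$ matrix $Z$ with centered, jointly Gaussian entries and an integer $r\geq1$,
\[
\big(\E\|Z\|^{2r}\big)^{1/(2r)}\leq C_r\,m^{1/(2r)}\max\big(\|\E ZZ^t\|,\|\E Z^tZ\|\big)^{1/2}.
\]
\item[(iv)] (\cite{tsy}, Section 1.6.) Let $t_1<\dots<t_m$ be equidistant points in $[0,1]$ with $t_1$ and $1-t_m$ of order $O(1/m)$, and let $1/m\ll h\leq1$. The local polynomial weights $\pi_j(t)$ with bandwidth $h$ satisfy, uniformly in $t\in[0,1]$ and $f\in\cF$,
\[
\sum_j|\pi_j(t)|\lesssim1,\qquad\sum_j\pi_j(t)^2\lesssim\frac1{mh},\qquad\Big|\sum_j\pi_j(t)f(t_j)-f(t)\Big|\lesssim h^\alpha.
\]
\item[(v)] (Assouad's argument, \cite{tsy}, Section 2.7.) Let $f\in\cF$ be random, let $\omega_1,\ldots,\omega_m$ be uniform on $\{0,1\}$, and let $I_1,\ldots,I_m$ be disjoint intervals. Suppose that any two realizations of $f$ with different values of $\omega_j$ are at distance at least $s$ in $L_2(I_j)$. If $P_{j,i}$ is the law of the data, possibly with additional information, given $\omega_j=i$, then
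\[
\cR_n\geq\frac{s^2}8\sum_{j=1}^m\big(1-d_{TV}(P_{j,0},P_{j,1})\big).
\]
\end{itemize}
\end{lem}

\end{appendices}

\end{document}
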